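\documentclass[aps,prd,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Quantum walk search on a two-dimensional grid with extra edges:\\ optimal running times for random and for arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Giri suggest that a lackadaisical quantum walk finds one of $M$ targets among $N$ vertices in $\Oh(\sqrt{N/M})$ steps when the rows and columns of a two-dimensional grid carry the long-range edges of a Hanoi network. We prove this for randomly placed targets, with the walk left unchanged. With an oracle that acts only on the self-loops, the success probability becomes $1-\epsilon$ and no vertex is exceptional. For arbitrarily placed targets we show that no local algorithm attains $\Oh(\sqrt{N/M})$. The time complexity in this case is $\Theta\big(\sqrt{N/M}\,\sqrt{\log 2M}\;2^{\sqrt{\log_2M}}\big)$, and a lackadaisical walk with weighted edges attains it. For large $M$ this is faster than any algorithm on a square lattice of any fixed dimension.
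\end{abstract}

\maketitle

\section{Introduction}\label{in}

Searching is one of the few tasks for which the advantage of a quantum computer can be proved. Grover's algorithm \cite{grover} finds one of $M$ targets among $N$ elements with $\Oh(\sqrt{N/M})$ oracle calls, and this cannot be improved even for random targets \cite{bbht}. When the elements are the vertices of a graph, moving between them also takes time. Square lattices of dimension $d\ge3$ can still be searched for one target in $\Oh(\sqrt N)$ steps \cite{aa,akr}, but the worst arrangement of $M$ targets costs $\Theta(\sqrt{N/M}\,M^{1/d})$ \cite{aa}. In two dimensions, Tulsi's walk \cite{tulsi} and the lackadaisical walk \cite{wong,hy} take $\Oh(\sqrt{N\log N})$ steps. Li \cite{li} has recently proved that this is optimal, and that the worst case for $M=o(N)$ targets is $\Theta(\sqrt{N\log(N/M)})$.

A faster search in the plane therefore needs additional resources, such as long-range edges \cite{osada}. Giri \cite{giri} attached the Hanoi network of degree four (HN4) \cite{boe,marq} to every row and column of the grid. From simulations with random targets he suggested that the lackadaisical walk then succeeds with constant probability in $\Oh(\sqrt{N/M})$ steps, and he asked for an analytical derivation. Watanabe and Giri \cite{wg} constructed stationary states which prevent this walk from finding certain targets. They also observed numerically that the modified oracle of Ref.~\cite{giri2} finds them.

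The existing theory does not answer Giri's question. The analysis of lackadaisical walks by H\o yer and Yu \cite{hy} requires a single target and a locally arc-transitive graph. The general algorithms of Refs.~\cite{kmor,agjk} use different walks, and their running times depend on hitting times that remain to be estimated. Li's lower bound assumes vertex transitivity, which the Hanoi edges destroy.

In this article we prove the suggested scaling for random targets (Theorem~\ref{t1}). We then raise the success probability to $1-\epsilon$ and remove the exceptional points (Theorem~\ref{t2}). Finally we determine, up to a constant factor and over all local algorithms, the time needed for arbitrary targets (Theorem~\ref{t3}). It exceeds $\sqrt{N/M}$ by the factor
\begin{equation}
\Phi(M)=\sqrt{\log_2 2M}\;2^{\sqrt{\log_2M}}=M^{o(1)} .
\end{equation}
Table~\ref{tab} compares these results with earlier ones. As in Ref.~\cite{giri}, $M$ is known and steps are counted from an initial state that does not depend on the positions of the targets.

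\begin{table}[h]
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Graph}&\textbf{Targets}&\textbf{Running time}&\textbf{Status}\\ \hline\hline
2D grid&worst case&$\Theta(\sqrt{N\log(N/M)})$&proved in \cite{li}\\ \hline
Lattice, $d\ge3$&worst case&$\Theta(\sqrt{N/M}\,M^{1/d})$&proved in \cite{aa}\\ \hline
2D grid with HN4&random, non-exceptional&$\Oh(\sqrt{N/M})$&numerical \cite{giri}\\ \hline
2D grid with HN4&random, or any single vertex&$\Theta(\sqrt{N/M})$&Theorems \ref{t1}, \ref{t2}\\ \hline
2D grid with HN4&worst case&$\Theta(\sqrt{N/M}\,\Phi(M))$&Theorem \ref{t3}\\ \hline
\end{tabular}
\caption{Number of steps needed to find one of $M\ll N$ targets with constant probability.}\label{tab}
\end{table}

Section~\ref{qw} defines the walks and gives a bound valid on any graph. Section~\ref{2D} treats the grid with long-range edges, and Section~\ref{con} concludes.

\section{Quantum walk search on a weighted graph}\label{qw}

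Let $G(V,E)$ be a connected graph with $N$ vertices and edge weights $w_e>0$. Parallel edges and edges with coinciding ends are allowed. Each edge gives two opposite arcs. The Hilbert space has one basis state for each arc, located at the vertex the arc leaves, and one lackadaisical self-loop state $\ket{\circ_v}$ of weight $a$ at each vertex. If $w_v$ is the total weight of the arcs leaving $v$, the coin states and the Grover coin are
\begin{equation}
\ket{c_v}=\frac{1}{\sqrt{w_v+a}}\Big(\sum_{e\ \mathrm{leaving}\ v}\sqrt{w_e}\,\ket e+\sqrt a\,\ket{\circ_v}\Big),\qquad C=2\sum_v\ket{c_v}\bra{c_v}-\mathbb I .
\end{equation}
The flip-flop shift $S$ exchanges opposite arcs and fixes each $\ket{\circ_v}$. Put $W=\sum_v(w_v+a)$ and $\mu(v)=(w_v+a)/W$. The initial state $\ket{\psi_{in}}=\sum_v\sqrt{\mu(v)}\,\ket{c_v}$ is fixed by both $C$ and $S$.

Let $T$ be the set of $M$ targets, and let $\Pi_T$ project on the states located in $T$. We consider the two evolution operators
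\begin{equation}
\U=SC\,(\mathbb I-2\Pi_T),\qquad \U_\circ=SC\Big(\mathbb I-2\sum_{v\in T}\ket{\circ_v}\bra{\circ_v}\Big).
\end{equation}
With unit weights, $\U$ is the walk of Ref.~\cite{giri} and $\U_\circ$ is that of Ref.~\cite{giri2}. The success probability after $t$ steps is $P_t=\|\Pi_T\,\U^t\psi_{in}\|^2$, and likewise for $\U_\circ$.

For a real function $f$ on $V$, let $\nabla_ef$ be its difference along $e$, and let $\En(f)=\sum_ew_e(\nabla_ef)^2=\langle f,\Delta f\rangle$. Here $\Delta$ is the graph Laplacian, and $\Delta^+$ denotes its pseudoinverse. With $b=1_T/M-\mu$, define the resistance
\begin{equation}\label{R}
R(T)=\langle b,\Delta^+b\rangle=\max_{f\ \mathrm{nonconstant}}\frac{\langle b,f\rangle^2}{\En(f)} .
\end{equation}

The first lemma says that $\U_\circ$ follows Grover's rotation when $aMR(T)$ is small. Comparable running times are known for other walks \cite{tulsi,kmor,belovs}. The idea of the proof, using an electric flow as a catalyst, is taken from Belovs, Jeffery and Yolcu \cite{bjy}; see also Ref.~\cite{arz}.

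\begin{lemma}\label{l1}
Suppose $aM/W\le1/2$, and put $\alpha=\arcsin\sqrt{aM/W}$ and $t=\lfloor\pi/4\alpha\rfloor$. Then the walk $\U_\circ$ satisfies
\begin{equation}
1-P_t\le 2aM/W+32\,aM\,R(T).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=M^{-1/2}\sum_{v\in T}\ket{\circ_v}$ and $z=\ell-\sin\alpha\,\psi_{in}$. Then $Sz=z$ and $\langle c_v|z\rangle=\sqrt{aM}\,b(v)/\sqrt{w_v+a}$. Put $h=\Delta^+b$. Let $J$ have amplitude $\sqrt{aMw_e}\,(h(u)-h(v))$ on each arc $e$ from $v$ to $u$, and zero on the self-loop states. Then $SJ=-J$ and $\|J\|^2=2aMR(T)$. Since $\Delta h=b$, the vector $z+J$ is orthogonal to every $c_v$, so
\begin{equation}\label{cat}
SC(z+J)=-z+J .
\end{equation}

Define $\beta_j=\sin(2j\alpha)/\cos\alpha$ and $\phi_j=\cos(2j\alpha)\psi_{in}+\beta_jz$. The oracle fixes $J$. On the plane spanned by $\psi_{in}$ and $\ell$ it acts as $\mathbb I-2\ket\ell\bra\ell$, which maps $\phi_j$ to $\cos(2(j+1)\alpha)\psi_{in}-\beta_{j+1}z$. Hence (\ref{cat}) gives
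\[
\U_\circ(\phi_j-\beta_{j+1}J)=\phi_{j+1}-\beta_{j+1}J .
\]
The vectors $y_j=\phi_j-\beta_jJ$ thus satisfy $y_0=\psi_{in}$ and $\|\U_\circ y_j-y_{j+1}\|=(\beta_{j+1}-\beta_j)\|J\|$ for $j<t$. Summing over $j$, we get $\|\U_\circ^t\psi_{in}-\phi_t\|\le2\beta_t\|J\|\le2\sqrt2\,\|J\|$. The part of $\phi_t$ orthogonal to $\ell$ has norm $|\cos((2t+1)\alpha)|\le\sin\alpha$. Therefore $1-P_t\le(\sin\alpha+2\sqrt2\|J\|)^2\le2\sin^2\alpha+16\|J\|^2$.
\end{proof}

\section{Quantum search with long-range Hanoi edges}\label{2D}

Let $L=2^n$ with $n\ge3$. A nonzero site $x=2^i(2j+1)$ of the ring $\mathbb Z_L$ has \emph{level} $i$, and the site $0$ has level $n$. In HN4 each site $x$ is joined to $x\pm1$. A site of level $i\le n-2$ is also joined to $x\pm2^{i+1}$ by long-range edges. At the two sites of levels $n-1$ and $n$, the long-range edge has coinciding ends.

The graph of Ref.~\cite{giri}, which we call the \emph{Hanoi grid}, is the Cartesian product of two copies of HN4. It has $N=L^2$ vertices, $4N$ edges, and eight arcs at each vertex. The fewer than $4\sqrt N$ vertices with a coordinate equal to $0$ or $L/2$ are the \emph{exceptional points}.

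Weights are $w_e=1$ unless stated otherwise, and distance means graph distance. We write $\rho=M/N$. The sign $\lesssim$ hides a constant that depends at most on the parameter $\kappa$ of Theorem~\ref{t1}.

\subsection{Geometry of the grid}

We first show that diffusion on the Hanoi grid obeys the same bound as in three dimensions. Let $p_s=e^{-s\Delta}$. This matrix is symmetric, with nonnegative entries and unit row sums.

\begin{lemma}\label{l2}
There is an absolute constant $g$ such that, for all vertices $u,v$ and all $s\ge0$,
\begin{equation}\label{heat}
p_s(u,v)\le\frac1N+\frac g2(1+s)^{-3/2},\qquad \Delta^+(v,v)\le g .
\end{equation}
Moreover, $\|f\|^2\le8N^{2/3}\En(f)$ whenever $f$ has mean zero.
\end{lemma}

\begin{proof}
Let $k=2^m$ with $1\le m\le n$, and take an interval $I=[jk,(j+1)k)$ of HN4. Cut it into pieces of length $l=2^{\lceil2m/3\rceil}$. The midpoints of consecutive pieces are joined by long-range edges. Any $x\in I$ reaches the first midpoint $x_0$ by at most $l$ ring edges inside its own piece, followed by at most $k/l$ long-range edges. By the Cauchy--Schwarz inequality,
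\[
\sum_{x\in I}(f(x)-f(x_0))^2\le2l^2\!\!\sum_{\mathrm{ring}\ e\subset I}\!\!(\nabla_ef)^2+\frac{2k^2}{l}\!\!\sum_{\mathrm{long}\ e\subset I}\!\!(\nabla_ef)^2\le8k^{4/3}\sum_{e\subset I}(\nabla_ef)^2 .
\]
Replacing $f(x_0)$ by the mean over $I$ can only decrease the left side. Let $A_k$ be the projector that averages over these intervals. Since $\mathbb I-A_k\otimes A_k\le(\mathbb I-A_k)\otimes\mathbb I+\mathbb I\otimes(\mathbb I-A_k)$, every function on the grid satisfies
\begin{equation}\label{poin}
\|f\|^2\le8k^{4/3}\En(f)+\|(A_k\otimes A_k)f\|^2 .
\end{equation}
The choice $k=L$ proves the last claim.

We now use Nash's argument \cite{nash}. Take $f=p_s(v,\cdot)-1/N$ and $y(s)=\|f\|^2=p_{2s}(v,v)-1/N\le1$. Since $\|f\|_1\le2$, the last term of (\ref{poin}) is at most $4/k^2$, and it vanishes for $k=L$. Let $k$ be the least power of two with $k^2\ge8/y$, or $L$ if that is smaller. Then $y/2\le8(32/y)^{2/3}\En(f)$. Thus $y'=-2\En(f)\le-cy^{5/3}$ with an absolute $c>0$, and $y\lesssim(1+s)^{-3/2}$.

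This proves the first bound in (\ref{heat}) for $u=v$. It extends to $u\ne v$ because the matrix with entries $p_s(u,v)-1/N$ is positive semidefinite. Integrating the diagonal entries over $s$ gives the second bound.
\end{proof}

We also need distances in HN4. These were studied for the infinite version of the network in Refs.~\cite{bh,bcdn}, and we include a short proof of the estimates we use. Let $F_0=0$. For $i\ge1$ let $F_i=F_{i-1}+2^q$, where $q=q(i)$ is defined by $q(q-1)/2<i\le q(q+1)/2$. These numbers are twice the Frame--Stewart numbers. Summation gives $F_i=(2i-q^2+3q-4)2^{q-1}+2$, which remains valid at $i=q(q-1)/2$. It follows that
\begin{equation}\label{F}
F_i=2F_{i-q}+2^{q+1}-2,\qquad F_i=\Theta\big(\sqrt i\,2^{\sqrt{2i}}\big).
\end{equation}

\begin{lemma}\label{l3}
In HN4, (a) any two sites of an interval $[j2^i,(j+1)2^i]$ with $1\le i\le n$ are at distance at most $F_i$, and (b) a site of level $i$ is at distance at least $F_i/12$ from every site of higher level.
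\end{lemma}

\begin{proof}
Both parts use induction on $i$, with $q=q(i)\le i$.

(a) If $q=i$, ring edges give a path of length at most $2^q\le F_i$. Otherwise cut the interval into $2^q$ equal pieces, whose midpoints are joined in sequence by long-range edges. Passing through the midpoints takes at most $2F_{i-q}+2^q\le F_i$ steps.

(b) The case $i=0$ is trivial. For $i\ge1$, take a shortest path between level $i$ and the higher levels, and let it have $d$ edges. Its interior sites have levels below $i$. Its ends differ by an odd multiple of $2^i$, so the spans of its edges along the ring add up to at least $2^i$. A ring edge has span 1, and a long-range edge of level $j$ has span $1+\sum_{l=0}^{j}2^l$. By induction, sites with level in $[l,i)$ lie at least $F_l/12$ steps from both ends. Writing $x_+=\max(x,0)$, we obtain
\[
2^i\le d+\sum_{l<i}2^l\,(d-F_l/6)_+ .
\]
If $d<F_i/12$, this gives
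\begin{equation}\label{contra}
12\cdot2^i<F_i+\sum_{l<i}2^l(F_i-2F_l)_+ .
\end{equation}
We bound the right side using (\ref{F}). First, $F_i\le2\cdot2^i$. For $l=i-q-y$ with $y\ge0$ we have $F_i-2F_l\le2^{q+1}(1+y)$, so these terms add up to at most $8\cdot2^i$. Beyond the index $i-q$, the increments of $F$ are at least $2^{q-1}$. Hence the term $l=i-q+1$ is at most $2\cdot2^i$ and all later terms vanish. The total is at most $12\cdot2^i$, contradicting (\ref{contra}).
\end{proof}

\subsection{Randomly placed targets}

\begin{theorem}\label{t1}
Fix $\kappa>0$ and run $\U$ on the Hanoi grid with $Na=8\kappa M$. Let $T$ be a uniformly random set of $M$ vertices, drawn either from all vertices or from the non-exceptional ones. With probability $1-\Oh(\rho^{1/10})$ over $T$, the following hold.
\begin{itemize}
\item[(a)] If $0<\tau<\pi\sqrt{2/(1+\kappa)}$ and $\rho\le\rho_0$, then $P_t\ge c$ at $t=\lfloor\tau\sqrt{N/M}\rfloor$. Here $c,\rho_0>0$ depend only on $\kappa$ and $\tau$.
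\item[(b)] If $\epsilon>0$ and $\rho\le\rho_0$, then the mean of $P_t$ over $0\le t<\tau\sqrt{N/M}$ is at least $\kappa/(1+\kappa)^2-\epsilon$. Here $\tau,\rho_0>0$ depend only on $\kappa$ and $\epsilon$.
\end{itemize}
For $M=1$ these statements hold for every non-exceptional target, and in addition:
\begin{itemize}
\item[(c)] $P_t\ge4\kappa/(1+\kappa)^2-\Oh(N^{-1/3})$ at a time $t=\Oh(\sqrt N)$, which may depend on the target.
\end{itemize}
\end{theorem}

The parameters of Ref.~\cite{giri} are $Na=8.5M$ and $t\approx1.75\sqrt{N/M}$. They correspond to $\kappa=17/16$, for which (a) allows every $\tau\le3$ and (c) gives the limit $1088/1089$. For $Na=8$, the probability in (c) tends to one. When $\rho>\rho_0$, measuring $\psi_{in}$ already succeeds with probability $\rho$. Constant success probability within $\Oh(\sqrt{N/M})$ steps therefore holds over the whole range of $M$.

The main difficulty is that adjacent targets and exceptional points support stationary states \cite{wg}, and a large random set contains many adjacent pairs. We show that the isolated targets suffice to drive the search.

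Call a target \emph{isolated} if it is not exceptional and no other target lies within distance 2 of it. Let $T'$ be the set of isolated targets and $M'=|T'|$. Call an edge \emph{crowded} if at least three targets lie within distance 3 of one of its ends. Put
\begin{equation}\label{hdef}
s=\rho^{-4/5},\qquad\eta=\rho^{1/20},\qquad\Gamma=\int_0^sp_{s'}\,ds',\qquad h=\Gamma1_{T'} ,
\end{equation}
so that $1_{T'}=\Delta h+p_s1_{T'}$.

\begin{lemma}\label{l4}
With probability $1-\Oh(\rho^{1/10})$,
\begin{equation}\label{good}
M-M'\le\eta^2M,\quad\En(h)\le(g+2)M,\quad\Big\|p_s1_{T'}-\frac{M'}N\Big\|^2\le\eta^2\rho M,\quad\sum_{e\ \mathrm{crowded}}(\nabla_eh)^2\le\eta^2\rho M .
\end{equation}
For large $N$, these bounds hold for every single non-exceptional target.
\end{lemma}

\begin{proof}
The targets are drawn from $N_0=N(1-\Oh(N^{-1/2}))$ vertices, and $N^{-1/2}\le\sqrt\rho$. A given set of $j\le5$ vertices lies in $T$ with probability at most $(M/N_0)^j\lesssim\rho^j$. The rows of $\Gamma$ sum to $s$. Since $s\le N$, Lemma~\ref{l2} gives $0\le\Gamma(u,v)\le g+1$. Each bound in (\ref{good}) follows from Markov's inequality and one of the next four estimates.

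First, balls of fixed radius have bounded size, so $\mathbb E(M-M')\lesssim M(\rho+N^{-1/2})\lesssim M\sqrt\rho$.

Second, $\En(h)=\langle h,1_{T'}-p_s1_{T'}\rangle\le\sum_{u,v\in T}\Gamma(u,v)$. The diagonal terms add up to at most $(g+1)M$. The others have total expectation $\lesssim\rho^2Ns=\rho^{1/5}M$.

Third,
\[
\|p_s1_{T'}-M'/N\|^2=\langle1_{T'},p_{2s}1_{T'}\rangle-M'^2/N\le\langle1_T,p_{2s}1_T\rangle-\rho M+2\rho(M-M').
\]
Separating diagonal and off-diagonal terms gives
\[
\mathbb E\langle1_T,p_{2s}1_T\rangle\le\frac MN+gMs^{-3/2}+\frac{M(M-1)}{N_0-1}=\rho M\big(1+\Oh(\rho^{1/5})\big).
\]
The squared norm therefore has expectation $\lesssim\rho^{1/5}\rho M$.

Fourth, fix a vertex $u$ and a set $X$ of three vertices within distance 4 of $u$. We have $0\le h(u)\le3(g+1)+\sum_{v\in T\setminus X}\Gamma(u,v)$, so
\[
\mathbb E\big[h(u)^2\,1_{X\subset T}\big]\lesssim\rho^3(1+\rho s+\rho^2s^2)\lesssim\rho^3 .
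\]
Each end of a crowded edge has such a set $X\subset T$. Summing over $u$ and $X$ shows that the last sum in (\ref{good}) has expectation $\lesssim\rho^3N=\rho^2M$.

For one non-exceptional target, $M'=1$ and there are no off-diagonal terms or crowded edges. The estimates are then deterministic.
\end{proof}

Write $\U=S\mathcal C$, where $\mathcal C=C(\mathbb I-2\Pi_T)$ is a real reflection. Let $\mathcal A$ be the space of real vectors fixed by $\mathcal C$. For $\psi\in\mathcal A$, let $\bar\psi(v)$ be the mean of the eight arc amplitudes at $v$. At a non-target all eight amplitudes equal $\bar\psi(v)$, and the self-loop amplitude is $\sqrt a\,\bar\psi(v)$. At a target the arc amplitudes are unconstrained, and the self-loop amplitude is $-8\bar\psi(v)/\sqrt a$.

The operator $H=\mathbb I-(\U+\U^\dagger)/2$ commutes with $\mathcal C$ and so preserves $\mathcal A$. Its quadratic form there is
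\begin{equation}
Q(\psi)=\bra\psi(\mathbb I-S)\ket\psi=\sum_{\mathrm{edges}}(\psi_e-\psi_{\bar e})^2 ,
\end{equation}
where $e$ and $\bar e$ are the two arcs of an edge.

Let $\sigma\in\mathcal A$ be the part of $\psi_{in}$ located outside $T$. Let $\lambda\in\mathcal A$ be the vector located in $T$ whose arc amplitudes there all equal $1/\sqrt{(8+a)N}$. Since $a=8\kappa\rho$, we have $\|\sigma\|^2=1-\rho$ and $\|\lambda\|^2=1/\kappa$. With $\kappa'=\kappa(1-\rho)$, define
\begin{equation}
\omega=\sigma+\lambda,\qquad\chi=\sigma-\kappa'\lambda .
\end{equation}
All arc amplitudes of $\omega$ are equal, so $\U\omega=\omega$. Also $\chi\perp\omega$ and $\|\chi\|^2=(1-\rho)(1+\kappa')$. The next lemma shows that $\chi$ has little overlap with any slowly evolving state.

\begin{lemma}\label{l5}
If (\ref{good}) holds, then $|\langle\chi|\psi\rangle|\lesssim\sqrt{Q(\psi)/\rho}+\eta\|\psi\|$ for all $\psi\in\mathcal A$.
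\end{lemma}

\begin{proof}
For $v\notin T$ put $v^*=v$. For $v\in T$ let $v^*$ be a fixed neighbour outside $T$, if there is one. Define $f(v)=\bar\psi(v^*)$, or $f(v)=0$ if $v^*$ does not exist. Then $\|f\|\lesssim\|\psi\|$. We claim that
\begin{equation}\label{ext}
\sum_{e\ \mathrm{not\ crowded}}(\nabla_ef)^2+\sum_{v\in T'}(\bar\psi(v)-f(v))^2\lesssim Q(\psi).
\end{equation}

For $v=(x,y)$, consider the vertices $(x',y)$, $(x,y')$ and $(x',y')$, where $x'\ne x$ and $y'\ne y$ run over the neighbours of $x$ and $y$ in HN4. Each $(x',y')$ is adjacent to $(x',y)$ and $(x,y')$. These edges form a subgraph $Y_v$, which is a subdivided complete bipartite graph with at least two vertices on each side. It therefore stays connected when any one vertex is deleted. It contains every neighbour of $v$ other than $v$ itself, and it lies within distance 2 of $v$.

Let $uv$, with $u\ne v$, be an edge that is not crowded. Then $u^*$ and $v^*$ are joined by a path of bounded length that avoids $T$:
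\begin{itemize}
\item If neither end is a target, use the edge itself.
\item If only $u$ is a target, use $Y_u$, which contains at most one target.
\item If both are targets, complete $uv$ to a square $u,v,v',u'$ using the other coordinate. Go from $u^*$ to $u'$ in $Y_u\setminus\{v\}$, cross to $v'$, and continue to $v^*$ in $Y_v\setminus\{u\}$.
\end{itemize}
On an edge between non-targets, $(\nabla_e\bar\psi)^2$ is a term of $Q(\psi)$. The degree is bounded, so each edge lies on boundedly many of these paths. This bounds the first sum in (\ref{ext}).

For $v\in T'$, the square of the difference between the amplitude on an arc from $v$ to $u$ and $\bar\psi(u)$ is a term of $Q(\psi)$. The neighbour $u$ is joined to $v^*$ inside $Y_v$, which contains no target. This bounds the second sum and proves (\ref{ext}).

The identity $1_{T'}=\Delta h+p_s1_{T'}$ now gives $\sum_T\bar\psi=(M'/N)\sum_Vf+Z$, where
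\[
Z=\sum_{T\setminus T'}\bar\psi+\sum_{T'}(\bar\psi-f)+\sum_e\nabla_eh\,\nabla_ef+\Big\langle p_s1_{T'}-\frac{M'}N,f\Big\rangle .
\]
Apply the Cauchy--Schwarz inequality and (\ref{good}) to each term. For the first term, the self-loop amplitudes give $\sum_T\bar\psi^2\le a\|\psi\|^2/64\lesssim\rho\|\psi\|^2$. For the second term and the edges that are not crowded, use (\ref{ext}). For the crowded edges use $\En(f)\le16\|f\|^2$. The result is
\[
|Z|\lesssim\sqrt{MQ(\psi)}+\eta\sqrt{\rho M}\,\|\psi\|=\rho\sqrt N\Big(\sqrt{Q(\psi)/\rho}+\eta\|\psi\|\Big).
\]
Finally, from the definitions of $\sigma$ and $\lambda$,
\[
\sqrt{\frac N{8+a}}\,\langle\chi|\psi\rangle=\sum_{V\setminus T}\bar\psi-\frac{1-\rho}\rho\sum_T\bar\psi=\Big(1-(1-\rho)\frac{M'}M\Big)\sum_Vf-\sum_Tf-\frac{1-\rho}\rho Z .
\]
The first two terms on the right have total size at most $(\rho+\eta^2+\sqrt\rho)\sqrt N\|f\|\lesssim\eta\sqrt N\|\psi\|$. The lemma follows.
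\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Assume (\ref{good}) and $\rho\le1/2$. Write the eigenvalues of $H$ as $1-\cos\theta$ with $\theta\in[0,\pi]$. Let $\nu$ be the distribution of $\theta$ in the state $\chi/\|\chi\|$. Since $\chi$ and $\U$ are real, $\bra\chi\U^t\ket\chi=\|\chi\|^2\int\cos t\theta\,d\nu$.

We have $\sigma=(\kappa'\omega+\chi)/(1+\kappa')$, $\lambda=(\omega-\chi)/(1+\kappa')$ and $\kappa'\|\omega\|^2=\|\chi\|^2$. The unit vector $\sqrt\kappa\,\lambda$ is located in $T$, and $\|\psi_{in}-\sigma\|=\sqrt\rho$. Hence
\begin{equation}\label{amp}
\sqrt{P_t}\ge\sqrt\kappa\,\bra\lambda\U^t\ket\sigma-\sqrt\rho\ge\frac{\sqrt\kappa}{1+\kappa}\int(1-\cos t\theta)\,d\nu-\Oh(\sqrt\rho).
\end{equation}
Only the at most $8M$ edges between $T$ and its complement contribute to $Q(\chi)$. Thus $Q(\chi)\le\rho(1+\kappa')^2$, and
\begin{equation}\label{high}
\int(1-\cos\theta)\,d\nu\le\frac{(1+\kappa)\rho}{1-\rho}.
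\end{equation}
For $\delta>0$, let $\psi\in\mathcal A$ be the spectral projection of $\chi$ on $\theta\le\delta\sqrt\rho$. Then $Q(\psi)\le\delta^2\rho\|\psi\|^2/2$ and $\langle\chi|\psi\rangle=\|\psi\|^2$. Lemma~\ref{l5} gives $\|\psi\|\lesssim\delta+\eta$, that is,
\begin{equation}\label{low}
\nu(\theta\le\delta\sqrt\rho)\lesssim\delta^2+\rho^{1/10}.
\end{equation}

(a) Choose $\theta_1<2\pi$ with $\theta_1>\tau\sqrt{2(1+\kappa)}$. By (\ref{high}) and Markov's inequality, as $\rho\to0$,
\[
\nu(t\theta\ge\theta_1)\le2(1+\kappa)\tau^2/\theta_1^2+o(1)\le1-2c_1
\]
for some $c_1>0$. Choose $\delta$ and $\rho_0$ so that the left side of (\ref{low}) is at most $c_1$. Then $\tau\delta/2\le t\theta\le\theta_1$ on a set of measure at least $c_1$. On that set $1-\cos t\theta$ is bounded away from zero, and (\ref{amp}) proves the claim.

(b) For $\theta>\delta\sqrt\rho$, summing a geometric series shows that the mean of $\cos t\theta$ over $0\le t<\tau/\sqrt\rho$ is at most $\pi/(\tau\delta)$. Take $\delta$ small, then $\tau$ large and $\rho_0$ small. By (\ref{amp}) and (\ref{low}), the mean of $\sqrt{P_t}$ is then at least $\sqrt\kappa/(1+\kappa)-\epsilon$. Jensen's inequality completes the proof.

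(c) Let $T=\{v\}$. Consider $\psi\in\mathcal A$ satisfying the two linear conditions $\bar\psi(v)=0$ and $\sum_Vf=0$, with $f$ as in Lemma~\ref{l5}. The self-loop amplitude at $v$ vanishes, and each arc amplitude at $v$ is within $\sqrt{Q(\psi)}$ of a value of $f$. No edge is crowded, so Lemma~\ref{l2} and (\ref{ext}) give
\[
\|\psi\|^2\lesssim\|f\|^2+Q(\psi)\lesssim N^{2/3}Q(\psi).
\]
By the min--max principle, $H$ has at most two eigenvalues on $\mathcal A$ below $c_2N^{-2/3}$, counted with multiplicity, for some $c_2>0$. One belongs to $\omega$, which is orthogonal to $\chi$. By (\ref{high}), $\nu$ therefore has mass $1-\Oh(N^{-1/3})$ at a single angle $\theta_0$. Equations (\ref{high}) and (\ref{low}) give $\theta_0=\Theta(N^{-1/2})$. Now take $t=\lfloor\pi/\theta_0\rfloor$ in (\ref{amp}).
\end{proof}

The walk $\U_\circ$ gives a success probability close to one for any number of targets. Its self-loop weight depends on neither $N$ nor $M$.

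\begin{theorem}\label{t2}
Let $0<\epsilon<1$ and $1\le M\le N$. Run $\U_\circ$ on the Hanoi grid with $a=\epsilon/(1+32g)$ for the $t=\Oh(\sqrt{N/(\epsilon M)})$ steps given in Lemma~\ref{l1}. The success probability, averaged over all sets of $M$ vertices, is at least $1-\epsilon$. For $M=1$ it is at least $1-\epsilon$ for every target, including the exceptional points.
\end{theorem}

\begin{proof}
Here $\mu$ is uniform and $\Delta^+$ annihilates constants, so $MR(T)=\langle1_T,\Delta^+1_T\rangle/M$. For $M=1$ this is at most $g$ by Lemma~\ref{l2}. For general $M$, its average is $\frac{N-M}{N-1}\cdot\frac{\mathrm{tr}\,\Delta^+}{N}\le g$. Lemma~\ref{l1} bounds the failure probability by $a/4+32ag\le\epsilon$.
\end{proof}

\subsection{Arbitrarily placed targets}

We use the local model of Aaronson and Ambainis \cite{aa}. The walker has a position and an arbitrary internal register, and it starts in any state independent of $T$. A step consists of an oracle call followed by a move. The oracle acts unitarily on the internal register at each target and as the identity elsewhere. The move is a unitary, independent of $T$, with no matrix elements between distinct non-adjacent vertices. A final measurement outputs a vertex. Both $\U$ and $\U_\circ$ are steps of this kind, for any weights.

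\begin{theorem}\label{t3}
Let $1\le M\le N/2048$.
\begin{itemize}
\item[(a)] For $0<\epsilon<1$, there are weights $w_e$ and $a$ on the Hanoi grid and a time $t=\Oh\big(\Phi(M)\sqrt{N/(\epsilon M)}\big)$ such that $\U_\circ$ has $P_t\ge1-\epsilon$ for every set of $M$ targets.
\item[(b)] Every local algorithm on the Hanoi grid that succeeds with probability at least $1/2$ for every set of $M$ targets takes $\Omega\big(\Phi(M)\sqrt{N/M}\big)$ steps.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
Let $k=2^m$ be the largest power of two with $k^2\le M$, and put $D=\max(1,2F_m)$. By (\ref{F}), $D=\Theta(\Phi(M))$. Call a vertex a \emph{hub} if both its coordinates are multiples of $k$. Dividing coordinates by $k$ identifies the hubs with the vertices of a coarse Hanoi grid of side $L/k$. The long-range edges of this coarse grid are edges of the original one.

By Lemma~\ref{l3}(a), we can choose the following simple paths, each with at most $D$ edges:
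\begin{itemize}
\item for each vertex $v$, a path $\gamma_v$ from $v$ to a hub, with load $1/D$;
\item for each coarse edge $e$ with distinct ends, a path $\gamma_e$ between those ends, with load $k^2/D$.
\end{itemize}
Give each edge of the grid the weight 1 plus the total load of the paths that use it. There are $4N/k^2$ coarse edges, so the weights add up to at most $4N+N+4N$. Hence $8N\le W\le19N$ for $a\le1$.

We estimate $R(T)$ from (\ref{R}). Adding a constant to $f$ changes nothing, so assume $f$ has mean zero on the hubs. Put $X=D\sqrt{\En(f)}/k$, where $\En$ uses the new weights. Let $\mathrm{osc}(\gamma)$ be the maximum of $f$ on $\gamma$ minus its minimum. Since $\mathrm{osc}(\gamma)^2\le D\sum_{e\in\gamma}(\nabla_ef)^2$, the choice of loads gives
\begin{equation}\label{osc}
\sum_v\mathrm{osc}(\gamma_v)^2+k^2\sum_e\mathrm{osc}(\gamma_e)^2\le D^2\En(f)=k^2X^2 .
\end{equation}
In particular, $f$ has energy at most $X^2$ on the unweighted coarse grid. The bound $\Delta^+(v,v)\le g$ for that grid gives $|f|\le\sqrt g\,X$ at every hub. It follows that $|f|\le(\sqrt g+1)X$ on each $\gamma_e$, and $|f|\le\sqrt g\,X+\mathrm{osc}(\gamma_v)$ on $\gamma_v$.

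For any set $T$ of size $M$, the Cauchy--Schwarz inequality and (\ref{osc}) now give
\[
\frac1M\sum_T|f|\le\sqrt g\,X+\frac{kX}{\sqrt M}\le(\sqrt g+1)X .
\]
The measure $W\mu$ consists of a mass $8+a\le9$ at each vertex $v$, a mass at most 2 spread along each $\gamma_v$, and mass spread along the paths $\gamma_e$. Therefore
\[
\sum_v\mu(v)|f(v)|\le(\sqrt g+1)X+\frac{11}{8N}\sum_v\mathrm{osc}(\gamma_v)\le(\sqrt g+2)X .
\]
Together these give $MR(T)\le4(2\sqrt g+3)^2D^2$ for every $T$. Apply Lemma~\ref{l1} with $a=c\,\epsilon/D^2$, where $c$ is a small absolute constant. The failure probability is at most $\epsilon$, and $t\le\frac\pi4\sqrt{19N/(aM)}$.
\end{proof}

\begin{proof}[Proof of (b)]
Now let $k=2^m$ be the least power of two with $k^2\ge16M$. Cut the grid at multiples of $k$ into $B=N/k^2>N/(64M)\ge32$ square blocks. We first find, in each block, $M$ vertices at distance at least $r=\Omega(\Phi(M))$ from its complement.

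Put $j=\lceil\log_2F_m\rceil=\Oh(\sqrt m)$ and $i=m-2j$. For the finitely many $m$ with $i<1$, take $r=1$ and any $M$ vertices of the block. Otherwise take $r=\lceil F_i/12\rceil$. Since $\sqrt{2m}-\sqrt{2i}=\Oh(1)$, equation (\ref{F}) gives $r=\Theta(\Phi(M))$.

Put $k'=2^{i+j}$. Call a site $x$ of HN4 \emph{deep} if
\[
x\bmod k\in[k/4,3k/4)\qquad\text{and}\qquad x\bmod k'\in[k'/4,3k'/4).
\]
Consider a path that starts at a deep site and has fewer than $r$ edges. It then has fewer than $F_i/12\le2^j/12$ edges.

This path cannot reach a multiple of $k'$. Suppose it did, and stop it at the first one. By Lemma~\ref{l3}(b), no earlier site has a level in $[i,i+j)$. Every edge used then has span at most $2^i$, and the total displacement is below $k'/12$. This is impossible from a deep site.

Hence all sites of the path have level below $i+j$, and all its edges have span at most $k'$. Its displacement is below $k/12$, so it stays in its interval of length $k$. Each block contains $k^2/16\ge M$ vertices with both coordinates deep. Projecting paths on the two coordinates shows that these vertices are at distance at least $r$ from the complement of the block. Choose $M$ of them as the target set $T_\beta$ of block $\beta$.

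We finish with the hybrid argument of Ref.~\cite{aa}. Split a $t$-step algorithm into $q=\lceil t/r\rceil$ stages of at most $r$ steps. Consider the run without targets. Let $\psi^{(l)}$ be its state at the start of stage $l$, and $\psi$ its final state. Let $\psi_\beta$ be the final state with targets $T_\beta$, and let $\Pi_\beta$ project on block $\beta$.

Amplitude that is outside block $\beta$ at the start of a stage meets no target of $T_\beta$ in the oracle calls of that stage. So $\|\psi_\beta-\psi\|\le2\sum_l\|\Pi_\beta\psi^{(l)}\|$. The blocks are disjoint, and therefore
\[
\sum_\beta\|\psi_\beta-\psi\|^2\le4q^2 .
\]
Let $\pi_\beta$ be the probability that measuring $\psi$ gives a vertex of $T_\beta$, so that $\sum_\beta\pi_\beta\le1$. Success on $T_\beta$ requires $1/\sqrt2\le\|\psi_\beta-\psi\|+\sqrt{\pi_\beta}$. Taking the Euclidean norm over $\beta$ gives $\sqrt{B/2}\le2q+1$. Since $\sqrt{B/2}\ge4$, we conclude that $t\ge r(q-1)\ge\frac r8\sqrt{B/2}$, which is the claimed bound.
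\end{proof}

\section{Conclusions}\label{con}

We have proved that the lackadaisical walk of Ref.~\cite{giri} finds one of $M$ random targets in the optimal time $\Oh(\sqrt{N/M})$. The reason is that the long-range edges keep the Green function $\Delta^+(v,v)$ bounded, whereas on the plain grid it grows as $\log N$. When the oracle acts only on the self-loops, the success probability can be made arbitrarily close to one, and the exceptional points can be searched as well.

The same scaling does not hold for all arrangements of the targets. Targets placed far from the high levels of the hierarchy force every local algorithm to spend an extra factor $\Phi(M)$. Weighting the existing edges is enough to match this bound. The factor $\Phi(M)$ grows more slowly than any power of $M$, in contrast with the factor $M^{1/d}$ on a lattice of dimension $d\ge3$.

We have not optimised the constants. In particular, our analysis does not determine the position of the first peak, or its height for $M>1$, which Ref.~\cite{giri} obtains numerically. It also remains open whether the bound of Theorem~\ref{t3}(a) can be reached without knowing $M$.

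\vspace{0.5cm}
Data availability statement: This work is analytical, and no data were generated.

\end{document}
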